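\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\def\cat{\mathrm{CAT}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Local connectivity of $\cat(0)$ group boundaries]
{Local connectivity of relatively hyperbolic $\cat(0)$ group boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The splitting theorem of Mihalik and Ruane has no converse as stated, even for rank one $\cat(0)$ groups. For these groups we replace its hypothesis by a condition on the angular size of the limit set of the edge group. We prove that the new theorem has a converse for one-ended groups that are hyperbolic relative to products of hyperbolic and abelian groups. In this class, local connectivity of the boundary is an algebraic property of the group.
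\end{abstract}

\maketitle

\centerline{0. Introduction}

\medskip

A one-ended word hyperbolic group has locally connected boundary. Bestvina and Mess \cite{BM} reduced this to the absence of cut points, which was established by Bowditch and Swarup \cite{BowTree, Swarup}. For one-ended $\cat(0)$ groups local connectivity can fail, as it does for $F_2\times\mathbb Z$. The standard explanation is the following theorem of Mihalik and Ruane \cite{MR}, in the form given by Theorem 3.3 of \cite{MRT} and the remark after it.

\medskip

\noindent{\bf Splitting Theorem.} {\it Let $G=A\ast_CB$ be an amalgam of finitely generated groups, with $[A:C]\geq 2$ and $[B:C]\geq 3$, acting geometrically on a $\cat(0)$ space $X$. Then $\partial X$ is not locally connected, provided that:

\smallskip

\noindent{\rm (MR)} $C$ has quasi-convex orbits, and there are a finite index subgroup $C_1\leq C$ and an element $s$ with $sC_1s^{-1}\subset C_1$ and $s^m\notin C$ for all $m\neq 0$.}

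\medskip

Mihalik, Ruane and Tschantz \cite{MRT} ask for a converse: does a failure of local connectivity always come from some kind of geometric splitting? Since a group can have non-homeomorphic boundaries \cite{CK}, one must also ask whether local connectivity depends only on the group. A partial converse for right-angled Coxeter groups is proved in \cite{MRT}, and Camp and Mihalik \cite{CM} complete it when there are no $3$-flats. Hruska and Ruane \cite{HR} prove the converse for groups with isolated flats, that is, for $\cat(0)$ groups hyperbolic relative to virtually abelian subgroups.

Some hypothesis is needed. A group acting geometrically on a thick $\tilde A_2$ building does not split, yet near a regular point its boundary is the product of a Cantor set and an interval. So the question is really about groups with a rank one element. Our first result is that (MR) is the wrong condition even for these.

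\medskip

\noindent{\bf Theorem \ref{counter}.} {\it There is a torsion free, one-ended $\cat(0)$ group $G$ with rank one elements such that no $\cat(0)$ boundary of $G$ is locally connected, and no finite index subgroup of $G$ splits over a subgroup satisfying {\rm (MR)} in the natural $\cat(0)$ space of $G$.}

\medskip

We propose the following replacement. Call a subgroup {\it narrow} if its limit set lies in a ball of radius less than $\pi$ for the angular metric on $\partial X$. A narrow subgroup need not be quasi-convex, and nothing is assumed about its normalizer.

\medskip

\noindent{\bf Theorem \ref{obstruction}.} {\it Suppose the one-ended group $G$ acts geometrically on a $\cat(0)$ space $X$ and contains a rank one element. If $G$ splits over a narrow subgroup, then $\partial X$ is not locally connected.}

\medskip

To state the converse we need some terminology. A {\it product group} is a group $P=A\times\Gamma_1\times\cdots\times\Gamma_k$, where $A$ is virtually $\mathbb Z^n$, each $\Gamma_i$ is non-elementary word hyperbolic, and $n+k\geq 2$. Roughly, a subgroup of $P$ is {\it full} if it can travel along each factor while making negligible progress in the remaining hyperbolic factors. Otherwise it is {\it deficient}. This is a condition on word lengths alone (definition \ref{full}).

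\medskip

\noindent{\bf Main Theorem.} {\it Suppose $G$ is one-ended, acts geometrically on a $\cat(0)$ space $X$, and is hyperbolic relative to proper subgroups that are product groups. The following are equivalent.
\begin{enumerate}
\item $\partial X$ is not locally connected.
\item $G$ splits over a narrow subgroup.
\item $G$ splits over a deficient subgroup of a peripheral subgroup.
\end{enumerate}}

\medskip

\noindent{\bf Corollary.} {\it Suppose the one-ended $\cat(0)$ group $G$ is hyperbolic relative to proper subgroups that are virtually product groups. If one $\cat(0)$ boundary of $G$ is locally connected, then all of them are.}

\medskip

When $k=0$, deficient means infinite index, and the Main Theorem becomes the theorem of \cite{HR}. Several features of that case are lost when $k>0$. A peripheral subgroup may itself have non-locally connected boundary, the edge groups may be distorted, and an edge group of infinite index may be harmless. For instance, Section 7 contains a group with locally connected boundary that splits over a $\mathbb Z^2$ subgroup of a peripheral $F_2\times F_2$. We also prove that (1) and (2) are equivalent for arbitrary convex peripheral subgroups with connected and locally connected boundary, provided the edge groups of the maximal peripheral splitting are quasi-convex (theorem \ref{general}). We do not prove the converse of theorem \ref{obstruction} for all rank one groups, nor the Corollary for all $\cat(0)$ groups.

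Sections 1 and 2 contain preliminaries, and Section 3 proves theorem \ref{obstruction}. In Section 4 we show that deficient subgroups are narrow, while a coset of a full subgroup can be followed to infinity at any prescribed slope. Section 5 is the heart of the paper. There we use such cosets to replace a gap between two boundary points by a chain of smaller gaps. This is modeled on the way paths are pushed to infinity in \cite{BM}. The Main Theorem is proved in Section 6, and the examples are in Section 7.

\section{Hyperbolic group preliminaries}

All splittings in this paper are non-trivial. In this section $\Gamma$ is a non-elementary hyperbolic group and $\{K_j\}$ is a finite collection of infinite, finitely generated subgroups, not assumed quasi-convex. A {\it coset} is a left coset $L$ of some $K_j$, and $\Lambda L\subset\partial\Gamma$ is its limit set. We assume that $\Gamma$ is {\it indecomposable relative to} $\{K_j\}$, meaning it has no splitting over a finite subgroup in which every $K_j$ is elliptic.

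\begin{defn}[Admissible] Let $U\subset\partial\Gamma$ be open. A function $U\to\mathbb Z/2$ is admissible if it is locally constant and is constant on $U\cap\Lambda L$ for every coset $L$.
\end{defn}

The first lemma is a form of the relative Stallings theorem.

\begin{lemma}\label{stallings} Every admissible function on $\partial\Gamma$ is constant.
\end{lemma}

\begin{proof} Extend a non-constant admissible function continuously over $\Gamma\cup\partial\Gamma$. This divides $\Gamma$ into two infinite sets joined by finitely many edges of the Cayley graph. As the $K_j$ are finitely generated, only finitely many cosets meet both sets. By admissibility, each coset lies in one of the two sets up to finitely many elements. So the division extends to a finite edge cut of the graph $Y$ obtained by coning off every coset.

By \cite[II.2.20]{DD} there are a $\Gamma$-tree and an equivariant map from the vertices of $Y$ to its vertices, such that the preimages of half-trees are finite edge cuts and generate the Boolean ring of all finite edge cuts. The edge stabilizers of this tree are finite, and the $K_j$ are elliptic. Some generating cut has infinitely many elements of $\Gamma$ on each side, so $\Gamma$ has no fixed point. This is a contradiction.
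\end{proof}

For cyclic subgroups of a free group, the next lemma is the known fact that a connected decomposition space has no cut point (see \cite{CaMa}).

\begin{lemma}\label{puncture} For every $\xi\in\partial\Gamma$, every admissible function $f$ on $\partial\Gamma-\{\xi\}$ is constant.
\end{lemma}

\begin{proof} By accessibility, $\Gamma$ acts minimally on a tree $T$ with finite edge stabilizers and with finite or one-ended vertex stabilizers $\Gamma_v$. Each $\Gamma_v$ is quasi-convex. The half-tree toward which an oriented edge $e$ points determines a non-empty clopen set $\partial_e\subset\partial\Gamma$. For each vertex $v$, the boundary is the disjoint union of $\Lambda\Gamma_v$ and the sets $\partial_e$ with $e$ leaving $v$. The points lying in no $\Lambda\Gamma_v$ correspond to the ends of $T$ (see \cite[\S1]{BowCut}).

Let $\mathcal C(e)$ be the set of cosets whose limit sets meet both $\partial_e$ and its complement. It is finite, as in the last proof. Extending by zero and applying lemma \ref{stallings} gives:

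\smallskip

\noindent$(\ast)$ An admissible function on $\partial_e$ that is zero on the limit sets of all members of $\mathcal C(e)$ is identically zero.

\smallskip

{\bf Case 1.} Suppose $\xi$ corresponds to an end of $T$.

Let $e_1,e_2,\ldots$ be the edges of a ray to this end, oriented away from the end. The sets $\partial_{e_m}$ increase to $\partial\Gamma-\{\xi\}$. There are finitely many orbits of pairs consisting of an oriented edge $e$ and a function $\mathcal C(e)\to\mathbb Z/2$. So for arbitrarily large $m$ there are $l<m$ and $\gamma\in\Gamma$ such that $\gamma e_m=e_l$, and such that $f\circ\gamma$ and $f$, as functions on $\partial_{e_m}$, take the same value on each member of $\mathcal C(e_m)$. By $(\ast)$ they are equal on $\partial_{e_m}$. The element $\gamma$ has infinite order. Its attracting point $\gamma^+$ is in $\partial_{e_m}$ and its repelling point is not. Iterating $\gamma$ shows that $f=f(\gamma^+)$ on all of $\partial_{e_m}$. Hence $f$ is constant.

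{\bf Case 2.} Suppose $\xi\in\Lambda\Gamma_v$.

The set $\Lambda\Gamma_v-\{\xi\}$ is connected by \cite{BowTree, Swarup}, so we may assume $f$ is zero there. Consider the pairs $(e,L)$ with $e$ leaving $v$ and $L\in\mathcal C(e)$. Generate an equivalence relation on them by two rules. First, $(e,L)\sim(e',L)$. Second, $(e,L)\sim(e,L')$ if every admissible function on $\partial_e$ takes the same value on $L$ and $L'$. Then $f$ takes a single value on each class. The group $\Gamma_v$ preserves the relation and has finitely many orbits of pairs.

We claim each class is infinite. Suppose $\mathcal E$ is a finite class and $(e,L)\in\mathcal E$. Then $\Lambda L$ meets only finitely many of the sets $\partial_{e'}$ at $v$, so $\Lambda L\cap\Lambda\Gamma_v$ is open in $\Lambda L$. If it were non-empty, it would contain the attracting point of an infinite order element $\kappa$ stabilizing $L$. This $\kappa$ would preserve the component $\Lambda\Gamma_v$ of $\partial\Gamma$, and so fix $v$. The infinitely many pairs $(\kappa^me,L)$ would then lie in $\mathcal E$. Hence $\Lambda L$ misses $\Lambda\Gamma_v$.

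The admissible functions on $\partial_e$ form a Boolean algebra and $\mathcal C(e)$ is finite. So for each edge $e$ occurring in $\mathcal E$, there is an admissible function on $\partial_e$ that is $1$ on $L\in\mathcal C(e)$ exactly when $(e,L)\in\mathcal E$. Together, and extended by zero, these finitely many functions form a non-constant admissible function on $\partial\Gamma$. This contradicts lemma \ref{stallings} and proves the claim.

Each class therefore has infinite stabilizer in $\Gamma_v$. Choose $\gamma$ of infinite order in this stabilizer, with $\gamma^+\neq\xi$. For $(e,L)$ in the class, the sets $\gamma^m\partial_e$ converge to $\gamma^+$, near which $f$ is zero. So $f$ is zero on the class. By $(\ast)$, $f$ is zero on every $\partial_e$ at $v$.
\end{proof}

We need a quantitative version. Give $\Gamma$ the pseudo-metric pulled back from an undistorted, quasi-convex orbit in a proper $\cat(0)$ space. It is Gromov hyperbolic with boundary $\partial\Gamma$. Write $|\gamma|$ for the distance from $1$ to $\gamma$, and $(x\cdot y)$ for the Gromov product at $1$ on $\Gamma\cup\partial\Gamma$. Fix $c$ so that $(x\cdot z)\geq\min\{(x\cdot y),(y\cdot z)\}-c$. Summing a geometric series in a visual metric shows that for each $\mu>0$ there is $c_\mu$ with
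\begin{equation}\label{series}
(y_m\cdot y_{m+1})\geq r+\mu m\ \text{ for all } m\quad\Longrightarrow\quad (y_0\cdot y_m)\geq r-c_\mu\ \text{ for all } m.
\end{equation}
If the sequence is infinite, it converges to a point of $\partial\Gamma$ satisfying the same bound.

\begin{lemma}\label{chain} {\bf (Chain Lemma)} For each $a>0$ there is $D$ with the following property. Suppose $r\geq D$ and $\alpha,\alpha'\in\partial\Gamma$ have $(\alpha\cdot\alpha')\geq r$. Then there is a finite sequence in $\partial\Gamma$ from $\alpha$ to $\alpha'$ in which every term $\beta$ has $(\beta\cdot\alpha)\geq r-D$, and any two consecutive terms $\beta,\beta'$ satisfy one of:
\begin{enumerate}
\item $(\beta\cdot\beta')\geq r+a$.
\item There are $\gamma\in\Gamma$ and $\kappa$ in some $K_j$ with $|\gamma|\leq r+D$, $|\kappa|\leq D$, $(\gamma\cdot\beta)\geq r+a$ and $(\gamma\kappa\cdot\beta')\geq r+a$.
\end{enumerate}
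\end{lemma}

\begin{proof} Suppose $\alpha_m,\alpha'_m,r_m$ is a counterexample for $D=m$. Choose $\gamma_m\in\Gamma$ uniformly close to the point at distance $r_m$ on the ray to $\alpha_m$. After passing to a subsequence, $\gamma_m^{-1}\to\xi\in\partial\Gamma$, $\gamma_m^{-1}\alpha_m\to\alpha_\infty$ and $\gamma_m^{-1}\alpha'_m\to\alpha'_\infty$. The Gromov products of $\gamma_m^{-1}$ with $\gamma_m^{-1}\alpha_m$ and with $\gamma_m^{-1}\alpha'_m$ are bounded, so neither $\alpha_\infty$ nor $\alpha'_\infty$ is $\xi$. Up to a uniformly bounded error,
\begin{equation}\label{basechange}
(\gamma_mx\cdot\gamma_my)-r_m=(x\cdot y)-(x\cdot\gamma_m^{-1})-(y\cdot\gamma_m^{-1}).
\end{equation}
For $x,y\neq\xi$, let $\langle x,y\rangle$ be the lower limit of the left side. It is never $-\infty$, and it tends to $\infty$ as $x$ tends to a boundary point $y\neq\xi$.

Link two points $\beta,\beta'$ of $\partial\Gamma-\{\xi\}$ if $\langle\beta,\beta'\rangle>a$, or if both lie in the limit set of one coset. The equivalence relation this generates has open classes, and the characteristic function of a class is admissible. By lemma \ref{puncture}, a finite sequence of links joins $\alpha_\infty$ to $\alpha'_\infty$. For each link of the second kind, choose $\gamma$ and $\gamma\kappa$ in the coset with $\langle\gamma,\beta\rangle>a$ and $\langle\gamma\kappa,\beta'\rangle>a$.

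Translate this finite configuration by $\gamma_m$, and put $\alpha_m$ and $\alpha'_m$ at its two ends. By \eqref{basechange}, for all large $m$ the result satisfies the conclusion with a $D$ independent of $m$. This is a contradiction.
\end{proof}

\section{$\cat(0)$ spaces and peripheral subgroups}

From now on $G$ is a one-ended group acting geometrically on a proper $\cat(0)$ space $X$ with base point $x_0$. The boundary has the cone topology, and $\angle(\xi,\zeta)=\sup_x\angle_x(\xi,\zeta)$ is the angular metric. It equals the increasing limit of the comparison angles at $x_0$ between points going out the rays to $\xi$ and $\zeta$ \cite[II.9.8]{BH}. For $C\leq G$, the limit set $\Lambda C$ is the set of accumulation points of $Cx_0$ in $\partial X$.

\begin{defn}[Narrow] A closed set $Z\subset\partial X$ is narrow if there are $\xi\in\partial X$ and $r<\pi$ with $\angle(\xi,\zeta)\leq r$ for all $\zeta\in Z$. A subgroup is narrow if its limit set is narrow.
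\end{defn}

A line has {\it rank one} if it bounds no flat half-plane, and $g\in G$ has rank one if it has such a line as an axis. We then call the ends $g^{\pm}$ of the axis {\it rank one points}. The following facts are standard; see \cite[III.3]{Ballmann} and \cite{Ham}.

\begin{proposition}\label{rankone} Suppose $G$ contains a rank one element.
\begin{enumerate}
\item A rank one point is joined to every other point of $\partial X$ by a rank one line.
\item $\partial X$ is perfect, and the pairs $(g^+,g^-)$ with $g$ of rank one are dense in $\partial X\times\partial X$.
\item If $g_mx_0$ and $g_m^{-1}x_0$ converge to the two ends of a rank one line, then $g_m$ has rank one for large $m$.
\item If $g$ has rank one, then $\langle g\rangle$ has finite index in the stabilizer of $g^+$.
\end{enumerate}
\end{proposition}

For the rest of this section, suppose $G$ is hyperbolic relative to a finite non-empty collection of proper infinite subgroups, each with connected limit set. Let $P$ be one of them. By \cite{DS}, $P$ is almost malnormal and undistorted, and $Px_0$ is quasi-convex. The loxodromic elements of $G$ are Morse, and so have rank one. Let $M$ be the Bowditch boundary and let $p\in M$ be the point fixed by $P$. Then $P$ acts properly and cocompactly on $M-\{p\}$. We use three further results.

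\begin{thm}\label{known} With these hypotheses:
\begin{enumerate}
\item {\rm (Tran \cite{Tran})} Collapsing each translate of each $\Lambda P$ to a point gives an equivariant quotient map $q:\partial X\to M$.
\item {\rm (Bowditch \cite{BowPer}, Dasgupta and Hruska \cite{DH})} $M$ is connected and locally connected. The cut points of $M$, and the non-trivial maximal subcontinua separated by no cut point, are the vertices of a simplicial tree under incidence. The action of $G$ on this tree is minimal. If $p$ is a cut point, the edges at $p$ correspond to the components of $M-\{p\}$.
\item {\rm (Sisto \cite{Sisto})} If $\bar y$ is a point of $Px_0$ nearest to $y\in X$, then every geodesic from $y$ to a point of $Px_0$ passes uniformly close to $\bar y$.
\end{enumerate}
\end{thm}

The tree in (2) is the {\it maximal peripheral splitting}. The map $q$ is closed and has connected fibers, so preimages of connected sets are connected.

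\begin{defn}[Branch] A branch of $P$ is a component of $\partial X-\Lambda P$. Its stabilizer in $P$ is a branch group.
\end{defn}

The branches are the preimages of the components of $M-\{p\}$. So they are open, and the branch groups do not depend on $X$. For isolated flats, the action of $P$ on $\partial X-\Lambda P$ was exploited by Haulmark \cite{Haulmark} and in \cite{HR}. The next two lemmas follow their approach.

\begin{lemma}\label{branches} Let $P_0$ have finite index in $P$.
\begin{enumerate}
\item There are finitely many $P_0$-orbits of branches. Let $\Omega_j$ be representatives, with stabilizers $H_j\leq P_0$. Then $H_j$ is finitely generated, every compact subset of $\Omega_j$ lies in a continuum in $\Omega_j$, and $\Omega_j=H_jQ_j$ for a continuum $Q_j$.
\item $G$ splits over every branch group other than $P$. If $P$ has a splitting over $C$ in which all branch groups are elliptic, then $G$ splits over $C$.
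\item $\partial X$ is locally connected at each point lying in no translate of a peripheral limit set.
\end{enumerate}
\end{lemma}

\begin{proof} The group $P_0$ acts properly and cocompactly on the locally compact, locally connected space $M-\{p\}$. So the statements in (1) hold for the components of this space, and we pull them back by $q$.

Either hypothesis in (2) forces $p$ to be a cut point. The branch groups are then the stabilizers of the edges at $p$ in the tree of theorem \ref{known}. The first statement follows from minimality. For the second, refine the tree at $p$ by the given splitting of $P$, and collapse the old edges.

A point as in (3) is a whole fiber of $q$. The preimages of the connected open neighborhoods of its image form a neighborhood basis.
\end{proof}

\begin{lemma}\label{tracking} For each compact $Q\subset\partial X-\Lambda P$ there is $D$ such that, for all $g\in P$, every ray from $x_0$ to a point of $gQ$ passes within $D$ of $gx_0$. In particular, if $g_m\to\infty$ in $P$ and $\omega_m\in g_mQ$, then $\omega_m\to\eta$ if and only if $g_mx_0\to\eta$.
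\end{lemma}

\begin{proof} Let $y$ range over the rays from $x_0$ to $Q$. By theorem \ref{known}(3), the points $\bar y$ are uniformly close to these rays. They form a bounded set, for otherwise they would accumulate at a point of $Q\cap\Lambda P$. By theorem \ref{known}(3) again, each geodesic $[g^{-1}x_0,y]$ passes uniformly close to $x_0$. Let $y$ tend to a point of $Q$ and translate by $g$.
\end{proof}

\section{Local connectivity}

In this section we assume only that the one-ended group $G$ contains a rank one element. The first lemma is the translation argument of \cite{MR}. The powers of $s$ are replaced by a sequence following an arbitrary ray, as in the $\pi$-convergence of Papasoglu and Swenson \cite{PS}.

\begin{lemma}\label{separate} If a narrow set $Z$ separates $\partial X$, then $\partial X$ is not locally connected.
\end{lemma}

\begin{proof} Let $\xi$ and $r<\pi$ be as in the definition. Choose rank one points $\alpha,\beta\neq\xi$ in different components of $\partial X-Z$. Let $x_m$ be the point at distance $m$ on the ray from $x_0$ to $\xi$. By cocompactness there are $g_m\in G$ such that, along a subsequence, $g_mx_m\to x\in X$ and $g_mx_0\to\omega\in\partial X$.

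A line joins $\xi$ to $\alpha$, and the $x_m$ are a bounded distance from it. So the ray from $x_m$ to $\alpha$ passes a bounded distance from $x_0$. It follows that $g_m\alpha\to\omega$, and likewise $g_m\beta\to\omega$.

On the other hand, $\angle_{x_m}(x_0,\zeta)\geq\pi-r$ for all $\zeta\in Z$. So at time $1$ the geodesics from $g_mx_m$ to $g_mx_0$ and to $g_m\zeta$ are at least $2\sin((\pi-r)/2)$ apart. Hence some neighborhood of $\omega$ misses $g_mZ$ for all large $m$. It contains no connected neighborhood of $\omega$, since such a set would contain both $g_m\alpha$ and $g_m\beta$ for large $m$.
\end{proof}

\begin{lemma}\label{edge} If $G$ splits over $C$ and $\Lambda C$ contains no rank one point, then $\Lambda C$ separates $\partial X$.
\end{lemma}

\begin{proof} Let $T$ be the Bass--Serre tree and let $t\in G$ be hyperbolic on $T$. Choose $a$ of rank one with $ta^+\neq a^-$. By proposition \ref{rankone}, the elements $a^m$, $ta^m$ and $ta^{2m}$ have rank one for large $m$. If all three were elliptic on $T$, the first two would have a common fixed point \cite[I.6.5]{Serre}, and $t$ would fix it. So some rank one element $g$ is hyperbolic on $T$. After conjugating, its axis in $T$ contains an edge $e$ with stabilizer $C$.

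Fix a vertex $v$, and divide $G$ into $G^+$ and $G^-$ according to the side of $e$ to which an element sends $v$. Let $X^{\pm}$ be metric neighborhoods of $G^{\pm}x_0$ that are closed and cover $X$. If $h\in G^+$ and $h'\in G^-$ have $h^{-1}h'$ in a given finite set, then $h^{-1}e$ lies in a fixed finite subtree. So $h$ lies in one of finitely many right cosets of $C$. Thus $X^+\cap X^-$ is within a bounded distance of $Cx_0$.

Each point of $\partial X$ has arbitrarily small neighborhoods meeting $X$ in a connected set. So the limit sets of $X^+$ and $X^-$, which cover $\partial X$, intersect inside $\Lambda C$. One contains $g^+$ and the other contains $g^-$, and neither point is in $\Lambda C$.
\end{proof}

\begin{thm}\label{obstruction} Suppose the one-ended group $G$ acts geometrically on a $\cat(0)$ space $X$ and contains a rank one element. If $G$ splits over a narrow subgroup $C$, then $\partial X$ is not locally connected.
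\end{thm}

\begin{proof} Suppose $\Lambda C$ contains a rank one point $g^+$. This point is at angle $\pi$ from every other, so $\Lambda C=\{g^+\}$. Then $C$ is an infinite group fixing $g^+$. By proposition \ref{rankone}(4) it contains a power of $g$, so $g^-\in\Lambda C$, a contradiction. Now apply lemmas \ref{edge} and \ref{separate}.
\end{proof}

\section{Two lemmas about products}

We return to the relatively hyperbolic setting. Suppose the peripheral subgroup $P$ has a finite index subgroup
$$P_0=\mathbb Z^n\times\Gamma_1\times\cdots\times\Gamma_k,$$
with each $\Gamma_i$ non-elementary hyperbolic and $n+k\geq 2$. If $P$ is a product group, we obtain $P_0$ by choosing $\mathbb Z^n$ of finite index in $A$. For $h\in P_0$, let $v(h)\in\mathbb Z^n$ and $h_i=\pi_i(h)\in\Gamma_i$ be its coordinates, and let $|h|_i$ be the word length of $h_i$. The indices $i$ and $l$ run from $1$ to $k$.

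\begin{defn}[Full]\label{full} A subgroup $H\leq P$ is full if both of the following hold, and deficient otherwise.
\begin{enumerate}
\item For each $i$ there is a sequence of elements $h\in H\cap P_0$ along which $|h|_i\to\infty$ and $|h|_l/|h|_i\to 0$ for all $l\neq i$.
\item $\mathbb R^n$ is spanned by the limits of $v(h)/|v(h)|$ along sequences in $H\cap P_0$ with $|v(h)|\to\infty$ and $|h|_l/|v(h)|\to 0$ for all $l$.
\end{enumerate}
\end{defn}

This is analogous to asking that Benoist's limit cone \cite{Benoist} be the whole Weyl chamber.

\begin{lemma}\label{product} The group $P_0$ preserves a closed convex subspace $\mathbb R^n\times Z_1\times\cdots\times Z_k$ of $X$. It acts on $\mathbb R^n$ by translations, with $\mathbb Z^n$ as a lattice. It acts on $Z_i$ through $\Gamma_i$, with undistorted, quasi-convex orbits.
\end{lemma}

\begin{proof} By the flat torus theorem \cite[II.7.1]{BH}, $\mathrm{Min}(\mathbb Z^n)=\mathbb R^n\times Y$. The group $P_0$ preserves this splitting and translates $\mathbb R^n$, and $\mathbb Z^n$ acts trivially on $Y$.

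We claim $P_0$ fixes no point of $\partial Y$. Suppose it fixes $\zeta\in\partial X$, and choose $g_m\in G$ with $g_mx_0$ following the ray to $\zeta$. For each $s$ in a finite generating set of $P_0$, the elements $g_m^{-1}sg_m$ lie in a finite set. After passing to a subsequence they do not depend on $m$, so $g_mg_1^{-1}$ centralizes $P_0$. The centralizer of $P_0$ lies in $P$ by almost malnormality, so it contains $\mathbb Z^n$ with finite index. Hence $\zeta\in\partial\mathbb R^n$, proving the claim.

A product of groups acting on a proper $\cat(0)$ space with no fixed point at infinity preserves a closed convex subspace that splits equivariantly as a product \cite[Corollary 10]{Monod}. This gives the $Z_i$. Orbits in $Z_i$ are quasi-convex because $P_0$-orbits are, and geodesics project to geodesics. Each $\gamma\in\Gamma_i$ can be multiplied by an element of $\mathbb Z^n$ so that it translates $\mathbb R^n$ a bounded amount. Since $P_0$ is undistorted, so are the orbits of $\Gamma_i$ in $Z_i$.
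\end{proof}

Take $x_0=(0,z_1,\ldots,z_k)$ in this subspace. From now on $|h|_i$ means $d(z_i,hz_i)$, and Gromov products in $\Gamma_i$ are taken in this pseudo-metric. Let $e(h)\in\mathbb R^n$ be the translation vector of $h$. It differs from an invertible linear function of $v(h)$ by at most a constant times $\sum_i|h|_i$. So definition \ref{full} is unchanged if we use the new lengths and replace $v$ by $e$. Put
$$\rho(h)=(e(h),|h|_1,\ldots,|h|_k)\in\mathbb R^{n+k}.$$

By lemma \ref{product}, $\Lambda P$ is the join $\partial\mathbb R^n\ast\partial\Gamma_1\ast\cdots\ast\partial\Gamma_k$. In particular it is connected. A point $\zeta\in\Lambda P$ has a {\it type}, which is a unit vector $\theta=(\theta_0,\theta_1,\ldots,\theta_k)$ with $\theta_0\in\mathbb R^n$ and all $\theta_i\geq 0$. It also has a coordinate $\zeta_i\in\partial\Gamma_i$ whenever $\theta_i>0$. A sequence of orbit points $gx_0$ converges to $\zeta$ exactly when $|\rho(g)|\to\infty$, $\rho(g)/|\rho(g)|\to\theta$, and $g_i\to\zeta_i$ whenever $\theta_i>0$.

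\begin{lemma}\label{steps} Let $H\leq P_0$.
\begin{enumerate}
\item If $H$ is deficient, then $H$ is narrow.
\item Suppose $H$ is full, $\theta$ is a type and $\epsilon>0$. Then there are $R>0$ and a finite set $F\subset H$ such that for every $g\in P_0$, some $h\in F$ satisfies
$$|\rho(gh)-\rho(g)-R\theta|\leq\epsilon R.$$
\end{enumerate}
\end{lemma}

\begin{proof} Suppose $H$ is not narrow. Let $\zeta\in\Lambda P$ have type $\theta$. If $\xi\in\partial\Gamma_i$, then $\cos\angle(\xi,\zeta)\geq-\theta_i$. If $u\in\partial\mathbb R^n$, then $\cos\angle(-u,\zeta)=-\langle u,\theta_0\rangle$. The type is a continuous function on the compact set $\Lambda H$. So $\Lambda H$ contains a point with $\theta_i=1$ for each $i$, and it contains every $u\in\partial\mathbb R^n$. Sequences converging to these points show that $H$ is full. This proves (1).

For (2), fix a basis $u_1,\ldots,u_n$ of limit directions as in definition \ref{full}(2). There is $\nu$ such that, in any basis close enough to this one, the sum of the absolute values of the coordinates of a vector $x$ is at most $\nu|x|$. Let $\sigma>0$ be small.

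Fix $i$, and take a sequence as in definition \ref{full}(1) whose projection converges to some $\alpha\in\partial\Gamma_i$. There is a second such sequence with a different limit. Indeed, if an element of $H$ moves $\alpha$, multiply on the left by it. Otherwise $\pi_i(H)$ is two-ended and fixes both of its limit points, and we take inverses. The Gromov products between far terms of the two sequences are bounded. So any $\gamma^{-1}\in\Gamma_i$ has bounded Gromov product with at least one of two such terms. Taking far enough terms, we get two elements of $H$ such that for every $g\in P_0$, one of them, $h$, satisfies
$$|gh|_i\geq|g|_i+\tfrac12|h|_i,\qquad |h|_i\geq 1,\qquad |h|_l\leq\sigma|h|_i\ \text{ for } l\neq i.$$

Below, $O(1)$ denotes a bound independent of $g$ and $R$. For each $i$ in turn, multiply $g$ on the right by such elements until $|\cdot|_i$ has grown by $\theta_iR+O(1)$. This changes each other $|\cdot|_l$ by at most $2\sigma R+O(1)$. Altogether $e$ changes by at most $VR+O(1)$, where $V$ depends only on the $2k$ chosen elements.

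Now choose $w_1,\ldots,w_n\in H$ with the directions of the $e(w_m)$ close to the $u_m$, and with $|w_m|_l\leq\sigma|e(w_m)|/(V+1)$ for all $l$. Multiply by powers of these so that the total change in $e$ is $R\theta_0+O(1)$. This changes each $|\cdot|_l$ by at most $\nu\sigma R+O(1)$.

The total error is at most $k(2k+\nu)\sigma R+O(1)$. It is less than $\epsilon R$ if we choose $\sigma$ small and then $R$ large. The number of multiplications is bounded independently of $g$, so the products used form a finite set $F$.
\end{proof}

\section{The refining process}

Keep the notation of Section 4. Assume all peripheral limit sets are connected, and let $\Omega_j$, $H_j$ and $Q_j$ be as in lemma \ref{branches}.

\begin{defn}[Good] The peripheral subgroup $P$ is good if every $H_j$ is full and every $\Gamma_i$ is indecomposable relative to the subgroups $\pi_i(H_j)$.
\end{defn}

This does not depend on $X$. The goal of this section is the following.

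\begin{proposition}\label{local} Suppose $P$ is good, $\eta\in\Lambda P$, and $N$ is a closed neighborhood of $\eta$ in $\partial X$. Then the component of $\eta$ in $N$ is a neighborhood of $\eta$.
\end{proposition}

Let $\theta$ be the type of $\eta$ and let $I=\{i\geq 1:\theta_i>0\}$. Points of $\Lambda P$ of type $\theta$ will be called {\it tuples}, since such a point $\alpha$ is determined by $(\alpha_i)_{i\in I}$. Two tuples $\alpha,\beta$ are {\it $s$-close} if $(\alpha_i\cdot\beta_i)\geq\theta_is$ for all $i\in I$.

Let $\Theta\subset\mathbb R^{n+k}$ be the convex cone of vectors making angle at most $\delta$ with $\theta$. Take $\delta<\pi/2$ so small that the coordinates indexed by $I$ are positive on $\Theta-\{0\}$. For $i\in I$, let $V_i$ be a closed neighborhood of $\eta_i$ in $\Gamma_i\cup\partial\Gamma_i$. Define
\begin{align*}
B&=\{\zeta\in\Lambda P:\text{ the type of $\zeta$ is in $\Theta$, and $\zeta_i\in V_i$ for $i\in I$}\},\\
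U&=\{g\in P_0:\rho(g)\in\Theta,\text{ and $g_i\in V_i$ for $i\in I$}\}.
\end{align*}
Choose $\delta$ and the $V_i$ so small that $B$ lies in the interior of $N$. We record two facts.
\begin{enumerate}
\item[(a)] Each $\zeta\in B$ is joined by a path in $B$ to the tuple $(\zeta_i)_{i\in I}$. To see this, move the type of $\zeta$ along a great arc to $\theta$.
\item[(b)] If $Q\subset\partial X-\Lambda P$ is compact, then $gQ\subset N$ for all but finitely many $g\in U$. This follows from lemma \ref{tracking}, because $Ux_0$ accumulates only on $B$.
\end{enumerate}
Call $g\in P_0$ {\it $t$-deep} if $\rho(g)\in\Theta$, $|\rho(g)|\geq t$, and $(g_i\cdot\eta_i)\geq t$ for all $i\in I$. The first lemma connects the part of a branch near a deep element to $\Lambda P$.

\begin{lemma}\label{landing} There are constants $t$ and $b$ with the following property. For each $t$-deep $g$ and each $j$, there is a tuple $\alpha\in B$ in the same component of $N$ as $gQ_j$, with $(g_i\cdot\alpha_i)\geq|g|_i-b$ for all $i\in I$.
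\end{lemma}

\begin{proof} It is enough to treat one $j$. Take $\epsilon$ less than $\sin\delta$ and less than each $\theta_i/2$ with $i\in I$. Let $R$ and $F\subset H_j$ be given by lemma \ref{steps}. Starting with $g^0=g$, that lemma produces a sequence with $g^{m+1}\in g^mF$ and with each $\rho(g^{m+1})-\rho(g^m)$ within $\epsilon R$ of $R\theta$. These increments lie in $\Theta$. So $\rho(g^m)\in\Theta$, $|\rho(g^m)|\geq t\cos\delta$, and $g^m\to\infty$.

For $i\in I$ we have
$$(g^m_i\cdot g^{m+1}_i)\geq|g|_i+mR\theta_i/2-\max_{h\in F}|h|_i.$$
By \eqref{series}, the $g^m_i$ converge to some $\alpha_i\in\partial\Gamma_i$. The Gromov products of $g_i$ with $\alpha_i$ and with each $g_i^m$ are at least $|g|_i-b$, where $b$ is independent of $g$ and $t$. Also $|g|_i\geq(g_i\cdot\eta_i)\geq t$. So if $t$ is large, every $g^m$ lies in $U$.

Let $Q\subset\Omega_j$ be a continuum containing $Q_j\cup FQ_j$. By (b), if $t$ is large then every $g^mQ$ lies in $N$. Consecutive sets $g^mQ$ and $g^{m+1}Q$ both contain $g^{m+1}Q_j$, so the union of these sets is connected. By lemma \ref{tracking}, its closure contains an accumulation point of $g^mx_0$. This is a point of $B$ with coordinates $\alpha_i$ for $i\in I$. Now apply (a).
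\end{proof}

The second lemma is the refining step. The Chain Lemma works in one factor at a time. We use the freedom to translate in the other factors to place each coset it calls for at the slope $\theta$.

\begin{lemma}\label{refine} There are constants $\lambda$ and $s_0$ with the following property. Suppose $s\geq s_0$, the tuple $\alpha$ is $s_0$-close to $\eta$, and $\alpha'$ is $s$-close to $\alpha$. Then there is a finite sequence of tuples in $B$ from $\alpha$ to $\alpha'$, all $(s-\lambda)$-close to $\alpha$, in which consecutive terms are $(s+1)$-close or lie in the same component of $N$.
\end{lemma}

\begin{proof} Let $c$ be a hyperbolicity constant for all the $\Gamma_i$, and put $a=b+c+1$. The groups $K_j=\pi_i(H_j)$ are finitely generated, and are infinite because $H_j$ is full. So lemma \ref{chain} applies in each $\Gamma_i$. Let $D$ work for all $i\in I$. Choose finite sets $E_j\subset H_j$ such that, for each $i\in I$, every element of $\pi_i(H_j)$ of length at most $D$ lies in $\pi_i(E_j)$.

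Assume $\theta_is_0\geq D$ for all $i\in I$. Change the coordinates of $\alpha$ to those of $\alpha'$ one at a time, using lemma \ref{chain} with $r=\theta_is$ in the $i$th coordinate. There is $\lambda$, independent of $s$ and $s_0$, such that all tuples obtained, and all tuples $(s+1)$-close to them, are $(s-\lambda)$-close to $\alpha$. By taking $s_0$ large we make all of these as close to $\eta$ as we like. In particular they lie in $B$.

Let $\beta,\beta'$ be consecutive tuples, differing in the $i$th coordinate. In case (1) of lemma \ref{chain} they are $(s+1)$-close. In case (2), write $\kappa=\pi_i(h)$ with $h\in E_j$, and define $g\in P_0$ as follows.
\begin{itemize}
\item Put $g_i=\gamma$, and $g_l=1$ for $l\notin I$.
\item For $l\in I-\{i\}$, take $g_l$ uniformly close to the point at distance $\theta_ls+a'$ on the ray to $\beta_l=\beta'_l$.
\item Choose $v(g)$ so that $e(g)$ is uniformly close to $s\theta_0$.
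\end{itemize}
Here $a'$ is a constant, large compared with $a$ and the lengths of the elements of the $E_j$. Then for all $l\in I$,
\begin{equation}\label{near}
(g_l\cdot\beta_l)\geq\theta_ls+a\qquad\text{and}\qquad((gh)_l\cdot\beta'_l)\geq\theta_ls+a.
\end{equation}
Since $\theta_is\leq|\gamma|\leq\theta_is+D$, both $\rho(g)$ and $\rho(gh)$ are within a distance of $s\theta$ that is bounded independently of $s$ and $s_0$. So for large $s_0$, the elements $g$ and $gh$ are $t$-deep and lie in $U$.

Let $\hat\beta$ and $\hat\beta'$ be the tuples given by lemma \ref{landing} for $gQ_j$ and $ghQ_j$. By \eqref{near}, for all $l\in I$,
$$(\hat\beta_l\cdot\beta_l)\geq\theta_ls+a-b-c\geq\theta_l(s+1).$$
So $\hat\beta$ is $(s+1)$-close to $\beta$. In the same way $\hat\beta'$ is $(s+1)$-close to $\beta'$.

Finally, fix a continuum $Q'_j\subset\Omega_j$ containing $Q_j\cup E_jQ_j$. By (b), $gQ'_j\subset N$ if $s_0$ is large. This continuum contains $gQ_j$ and $ghQ_j$, so $\hat\beta$ and $\hat\beta'$ lie in the same component of $N$. Insert them between $\beta$ and $\beta'$.
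\end{proof}

\begin{proof}[Proof of proposition \ref{local}] We first prove the following.

\smallskip

\noindent{\it Claim:} For large $s_1$, every tuple $s_1$-close to $\eta$ lies in the component of $\eta$ in $N$.

\smallskip

Suppose not. Since $N$ is compact Hausdorff, there is a continuous $f:N\to\mathbb Z/2$ taking different values at $\alpha^0=\eta$ and at a tuple $\beta^0$ that is $s_1$-close to it. Suppose we have $(s_1+m)$-close tuples $\alpha^m,\beta^m$ at which $f$ differs, with $\alpha^m$ $s_0$-close to $\eta$. Then $f$ differs at two consecutive terms $\alpha^{m+1},\beta^{m+1}$ of the sequence from lemma \ref{refine}. These are in different components of $N$, so they are $(s_1+m+1)$-close. Also $\alpha^{m+1}$ is $(s_1+m-\lambda)$-close to $\alpha^m$.

By \eqref{series}, $\alpha^{m+1}$ is $(s_1-\lambda')$-close to $\eta$, where $\lambda'\geq 0$ is independent of $m$ and $s_1$. So if $s_1\geq s_0+\lambda'$, the process continues forever. Then $\alpha^m$ and $\beta^m$ converge to the same point of $B$. This contradicts the continuity of $f$ and proves the claim.

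Now let $\omega_m\to\eta$ in $\partial X$. We must show that $\omega_m$ is eventually in the component of $\eta$. For the terms in $\Lambda P$, this follows from (a) and the claim. Each other term lies in some $g^mQ_j$ with $g^m\in P_0$. These $g^m$ tend to infinity, and $g^mx_0\to\eta$ by lemma \ref{tracking}. So for large $m$ the element $g^m$ is $t$-deep, and the tuple given by lemma \ref{landing} is $s_1$-close to $\eta$. The claim finishes the proof.
\end{proof}

\section{Proof of the Main Theorem}

Recall that a space is locally connected if, for every point and every closed neighborhood of it, the component of the point in that neighborhood is again a neighborhood. So lemma \ref{branches}(3) and proposition \ref{local} show that $\partial X$ is locally connected whenever all peripheral subgroups are good.

\begin{thm}\label{mainthm} Suppose $G$ is one-ended, acts geometrically on a $\cat(0)$ space $X$, and is hyperbolic relative to proper subgroups that are product groups. The following are equivalent.
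\begin{enumerate}
\item $\partial X$ is not locally connected.
\item $G$ splits over a narrow subgroup.
\item $G$ splits over a deficient subgroup of a peripheral subgroup.
\end{enumerate}
\end{thm}

\begin{proof} Lemma \ref{steps}(1) shows that (3) implies (2), and theorem \ref{obstruction} shows that (2) implies (1). Assume (1). Then some peripheral subgroup $P$ is not good.

If some $H_j$ is deficient, then the stabilizer of $\Omega_j$ in $P$ is deficient. It is not $P$, so $G$ splits over it by lemma \ref{branches}(2).

Otherwise some $\Gamma_i$ splits over a finite subgroup $F$ with every $\pi_i(H_j)$ elliptic. Let $C$ be the preimage of $F$ under the projection $P\to\Gamma_i$. Then $P$ splits over $C$. Each branch group contains a conjugate of some $H_j$ with finite index, and so is elliptic. By lemma \ref{branches}(2), $G$ splits over $C$. The subgroup $C$ is deficient because $|\cdot|_i$ is bounded on it.
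\end{proof}

\begin{proof}[Proof of the Corollary] We show that $\partial X$ is locally connected if and only if all peripheral subgroups are good, a condition that does not involve $X$. One direction was noted above. If some $H_j$ is deficient, then $G$ splits over a narrow subgroup as before, and theorem \ref{obstruction} applies.

It remains to consider a splitting of some $\Gamma_i$ over a finite subgroup, in whose tree each $\pi_i(H_j)$ fixes a vertex $v_j$. Fix an edge of this tree. Its two sides divide $\partial\Gamma_i$ into two non-empty clopen sets. Let $Z$ be the set of points of $\Lambda P$ with $\theta_i=0$. It is at angle $\pi/2$ from any point of $\partial\Gamma_i$, so it is narrow.

Define $f:\partial X-Z\to\mathbb Z/2$ as follows. At $\zeta\in\Lambda P-Z$, it records the side containing $\zeta_i$. On $g\Omega_j$, where $g\in P_0$, it records the side containing $g_iv_j$. It is continuous on the branches, which are open, and it is continuous at points of $\Lambda P-Z$ by lemma \ref{tracking}. It is not constant. So $Z$ separates $\partial X$, and lemma \ref{separate} applies.
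\end{proof}

For quasi-convex edge groups, geodesic rays can take the place of lemma \ref{steps}. No product structure is then needed.

\begin{thm}\label{general} Suppose $G$ is one-ended, acts geometrically on a $\cat(0)$ space $X$, and is hyperbolic relative to proper infinite subgroups. Assume each peripheral subgroup acts cocompactly on a closed convex subspace with connected and locally connected boundary. Assume also that the edge groups of the maximal peripheral splitting are quasi-convex. Then $\partial X$ is not locally connected if and only if $G$ splits over a narrow subgroup.
\end{thm}

\begin{proof} One direction is theorem \ref{obstruction}. Suppose there is no such splitting, and apply lemma \ref{branches} with $P_0=P$. For each $\xi\in\Lambda P$, the set $\Lambda H_j$ has points at angles arbitrarily close to $\pi$ from $\xi$. If $H_j\neq P$, this is because $G$ splits over $H_j$. If $H_j=P$, it is because every boundary point of a cocompact proper $\cat(0)$ space is an end of a line, by the almost geodesic completeness proved in \cite{GO}.

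Let $N$ be a closed neighborhood of $\eta\in\Lambda P$, and let $N_0$ be the component of $\eta$ in $N$. It contains a neighborhood of $\eta$ in $\Lambda P$. Let $U$ be the set of points of $\partial X$ whose rays from $x_0$ are within $3$ of the ray to $\eta$ at time $r$. Choose $r>1$ so large that $U\subset N$ and $U\cap\Lambda P\subset N_0$.

Suppose $\omega_m\to\eta$ with $\omega_m\notin N_0$. After passing to a subsequence, $\omega_m\in g_mQ_j$ for a fixed $j$, with $g_m\in P$, $g_mx_0\to\eta$, and $y_m=g_m^{-1}x_0\to\xi\in\Lambda P$. Choose $\zeta\in\Lambda H_j$ with $\angle(\xi,\zeta)>\pi-1/r$, and let $\tau$ be the ray from $x_0$ to $\zeta$. By quasi-convexity there are $h_0=1,h_1,h_2,\ldots$ in $H_j$ with $d(h_lx_0,\tau(l))$ bounded. Let $Q\subset\Omega_j$ be a continuum containing $Q_j$ and the finitely many sets $h_l^{-1}h_{l+1}Q_j$. Then $S=\{\zeta\}\cup\bigcup_lh_lQ$ is connected.

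Comparison angles are monotone. So there is $t_0$ such that, for large $m$ and all $t\geq t_0$, the comparison triangle for $y_m,x_0,\tau(t)$ has angle greater than $\pi-1/r$ at $x_0$. Its angle at $y_m$ is then less than $1/r$. For large $m$ the latter also holds for $t\leq t_0$, and $d(y_m,\tau(t))\geq d(y_m,x_0)-t_0$ for all $t$. Thus the geodesics from $x_0$ to $g_mx_0$ and to $g_m\tau(t)$ are long, and are within $1$ of each other at time $r$. By lemma \ref{tracking}, $g_mS\subset U$ for large $m$. This connected set contains $\omega_m$ and $g_m\zeta\in N_0$, a contradiction.

So $N_0$ is a neighborhood of $\eta$. With lemma \ref{branches}(3), this proves the theorem.
\end{proof}

\section{Two examples}

Let $J$ be the fundamental group of a compact orientable hyperbolic $3$-manifold with connected, totally geodesic boundary, and let $\Sigma\leq J$ be the boundary subgroup. Put $P=\Sigma\times\Sigma$. Identify $\Sigma\leq J$ with the diagonal $\Delta\leq P$, and let
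$$G=J\ast_\Delta P.$$
This group is torsion free and one-ended. Scale the $3$-manifold by $\sqrt2$ and glue its boundary to the diagonal in the product of two copies of the boundary surface. The universal cover $X$ of the result is $\cat(0)$ by \cite[II.11]{BH}. This is the natural space of $G$.

By Dahmani's combination theorem \cite{Dahmani}, $G$ is hyperbolic relative to $P$, and the Bowditch boundary of $(J,\Delta)$ embeds equivariantly in $M$. That boundary is a $2$-sphere, obtained from a Sierpi\'nski carpet by collapsing its peripheral circles. The point $p$ is a cut point of $M$, since $G$ splits over $\Delta$ relative to $P$ \cite[Theorem 1.1]{DH}. The sphere contains $p$ and has no cut point, so $J$ fixes a vertex adjacent to $p$ in the tree of theorem \ref{known}. As $J$ and $P$ generate $G$, the translates of the edge between these vertices form a subtree, which by minimality is the whole tree. Hence {\it every branch group contains a $P$-conjugate of $\Delta$.}

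\begin{thm}\label{counter} No $\cat(0)$ boundary of $G$ is locally connected. No finite index subgroup of $G$ splits over a subgroup $C$ satisfying {\rm (MR)} in $X$.
\end{thm}

\begin{proof} The subgroup $\Delta$ is deficient, so the first statement follows from theorem \ref{mainthm}. Suppose a finite index subgroup splits over $C$, with $C_1$ and $s$ as in (MR). Then $C_1$ is finitely generated by quasi-convexity, and is infinite because $G$ is one-ended.

Suppose $g\in C_1$ has a rank one axis $\ell$. For $m\geq 0$, the element $s^mgs^{-m}\in C$ has axis $s^m\ell$. The geodesics joining the images of $x_0$ under its large positive and negative powers lie uniformly near $Cx_0$, and they subconverge to a line parallel to $s^m\ell$. Lines parallel to $\ell$ are a bounded distance from $\ell$. So $d(s^mx_0,Cx_0)$ is bounded, and two of the cosets $Cs^m$ coincide. This contradicts (MR).

Thus $C_1$ contains no loxodromic element, and so is parabolic. After conjugating, $C_1\leq P$. By almost malnormality, $C\leq P$ and $s=(s_1,s_2)\in P$.

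\smallskip

\noindent{\it Claim:} $\Lambda C$ is a pair of points, or lies in one of the two factors of the join $\Lambda P=\partial\Sigma\ast\partial\Sigma$.

\smallskip

Let $K_i$ be the projection of $C_1$ to the $i$th factor, and let $N_i\trianglelefteq K_i$ be the intersection of $C_1$ with that factor. Then $K_1/N_1\cong K_2/N_2$. Each $K_i$ is a convex cocompact subgroup of $\Sigma$ with $s_iK_is_i^{-1}\subset K_i$. If $K_i\neq 1$, the axis argument above, applied in $\mathbb H^2$, shows that a positive power of $s_i$ lies in $K_i$.

Suppose $N_1\neq 1$, and let $\ell\subset\mathbb H^2$ be the axis of a non-trivial element of $N_1$. For $\gamma\in K_1$, the line $\gamma\ell\times\{z_2\}$ is a limit of geodesics between points of $N_1x_0$, so it lies uniformly near $Cx_0$. Hence $K_1\times 1$ lies in finitely many right cosets of $C_1$. So $N_1$ has finite index in $K_1$, and $N_2$ has finite index in $K_2$. If $K_2\neq 1$, a power of $s$ would lie in $N_1\times N_2\leq C$. Therefore $K_2=1$, and $\Lambda C$ lies in the first factor. The case $N_2\neq 1$ is symmetric.

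Suppose $N_1=N_2=1$. Choose $m>0$ and $g\in C_1$ with first coordinate $s_1^m$. Then $g^{-1}s^m=(1,z)$ with $z\neq 1$. This element conjugates $C_1$ into itself without changing first coordinates, so it centralizes $C_1$. Hence $K_2\cong C_1$ is cyclic, and the claim is proved.

By the claim, the complement of $\Lambda C$ in the $3$-sphere $\Lambda P$ is connected. By lemma \ref{tracking}, the closure of each branch contains a $P$-translate of the circle $\Lambda\Delta$, and by the claim this circle is not contained in $\Lambda C$. So $\partial X-\Lambda C$ is connected. But $\Lambda P$ contains no rank one point, so this contradicts lemma \ref{edge}.
\end{proof}

For the second example, let $J'$ be the figure eight knot group, let $w$ be the commutator of a basis of $F_2$, and put $P'=F_2\times F_2$. Identify the meridian and longitude with $(w,1)$ and $(1,w)$, and form
$$G'=J'\ast_{\langle w\rangle\times\langle w\rangle}P'.$$
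The cusp torus is rectangular. So after scaling two roses suitably, we can glue the truncated knot complement to their product, and $G'$ is $\cat(0)$ by \cite[II.11]{BH}.

As before, $G'$ is one-ended and hyperbolic relative to $P'$, and every branch group contains a conjugate of $\langle w\rangle\times\langle w\rangle$. This subgroup is full, and $F_2$ is indecomposable relative to $\langle w\rangle$. So $P'$ is good, and every $\cat(0)$ boundary of $G'$ is locally connected. This holds although $\Lambda P'$ is a join of two Cantor sets and $G'$ splits over a subgroup of infinite index in $P'$.

\end{document}
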